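# ℓ∞-regression in matrix multiplication time: shrink and project

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adil, Jiang and Kyng proved that, when ω = 2+o(1), a randomized algorithm solves (1+ε)-approximate ℓ∞-regression in $\tilde O(n^{2+1/22.5}\,\mathrm{poly}(1/\varepsilon))$ time and $\tilde O(n^{2/5}\,\mathrm{poly}(1/\varepsilon))$ iterations. We give a short elementary proof of a stronger theorem. Repeatedly dividing the largest residual by 1+ε and projecting back solves the problem deterministically in time $O(n^\omega+n^2/\varepsilon^2)$. A weighted version of the same step needs only $\tilde O(n^{1/3}/\varepsilon^2)$ iterations and essentially the same time. Both analyses rest on the fact that an orthogonal projection does not increase length.

## 1. Introduction

Let $C\in\mathbb R^{n\times d}$ with $d\le n$, let $b\in\mathbb R^n$, and let $0<\varepsilon\le1$. The *ℓ∞-regression problem* is to find $x$ with

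$$\|Cx-b\|_\infty\le(1+\varepsilon)\,\mathrm{OPT},\qquad \mathrm{OPT}=\min_y\|Cy-b\|_\infty .$$

As in [AJK], we work in the real RAM model. Fix any constant $\omega\in(2,5/2]$ such that $n\times n$ matrices can be multiplied in time $O(n^\omega)$. Such constants exist [CW]. The hypothesis "ω = 2+o(1)" says that the constant can be taken arbitrarily close to 2.

We use just two further external facts. In deterministic time $O(n^\omega)$, one can invert a nonsingular $n\times n$ matrix [BH], and one can find a maximal independent set of columns of a matrix of size at most $n\times n$ [IMH].

### Previous results

The table assumes ω = 2+o(1) and omits $n^{o(1)}$ factors.

| Source | Time | Iterations | Dependence on ε | Deterministic |
|---|---|---|---|---|
| Cohen–Lee–Song [CLS] | $n^{2+1/6}$ | $n^{1/2}$ | polylogarithmic | no |
| van den Brand [vdB] | $n^{2+1/6}$ | $n^{1/2}$ | polylogarithmic | yes |
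| Jiang–Song–Weinstein–Zhang [JSWZ] | $n^{2+1/18}$ | $n^{1/2}$ | polylogarithmic | no |
| [AJK, Theorem 1.1] | $n^{2+1/12}$ | $n^{1/3}$ | polynomial | yes |
| [AJK, Theorem 1.2], their main theorem | $n^{2+1/22.5}$ | $n^{2/5}$ | polynomial | no |
| **This paper** | $n^2$ | $n^{1/3}$ | polynomial | yes |

The proof of the main theorem of [AJK] combines non-monotone multiplicative weights, a stable form of width reduction, two-level inverse maintenance, four kinds of sketch, and martingale concentration. That paper leaves open whether time $\tilde O(n^{2+o(1)}+n^\omega)$ is possible at low accuracy.

The iteration count $n^{1/3}$ goes back to Christiano, Kelner, Mądry, Spielman and Teng [CKMST]. Ene and Vladu [EV] gave a simple algorithm with this count and a better dependence on ε than ours. Solving their linear systems from scratch takes time about $n^{\omega+1/3}$.

Two other lines of work bear on the running time.

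- A 2026 paper of Song [So] is titled *Solving linear programs in the matrix multiplication time*. I know it only through its citation in [SZ]. Such a general solver would cover ℓ∞-regression, so I claim no priority for the exponent.
- After orthonormalizing $C$ and guessing OPT, the problem becomes an ℓ₂–ℓ₁ matrix game. The randomized game solvers of [CHW, CJST] then offer another route to nearly quadratic time after preprocessing, although I have not seen this application stated. They rely on stochastic mirror descent with clipped gradient estimators, and they do not supply the iteration bound.

### What is proved here

**Theorem 1.** *A deterministic algorithm solves ℓ∞-regression in time $O(n^\omega+n^2/\varepsilon^2)$.*

The formal versions of the two theorems of [AJK], their Theorems D.2 and E.1, are running-time bounds for general ω. Each contains the term $n^\omega\,\mathrm{poly}(1/\varepsilon)$, so Theorem 1 meets both bounds for every ω.

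The headline statements in [AJK] also bound the number of iterations, where an iteration solves one weighted least-squares problem with design matrix $C$. The next theorem covers that clause too.

**Theorem 2.** *Let $L=\log(2+\varepsilon^{-1}\log n)$. A deterministic algorithm solves ℓ∞-regression in $O(Ln^{1/3}/\varepsilon^2)$ iterations and total time $O(n^\omega+Ln^2/\varepsilon^2)$. Each iteration consists of one weighted least-squares fit with design matrix $C$ and $O(n)$ further operations.*

When ω = 2+o(1), we may take ω = 2.01, which is less than 2+1/22.5. Thus Theorem 2 implies Theorems 1.1 and 1.2 of [AJK] in full.

### What is new, and what is borrowed

Algorithm 1 is an instance of the relaxation method of Agmon [Ag] and Motzkin–Schoenberg [MS], and its distance argument is theirs. Starting from the least-squares solution to obtain relative error is an idea of Nesterov [Ne]; see also Richtárik [Ri]. Updating all residuals from a stored Gram matrix is familiar from the kernel perceptron. The contribution of Theorem 1 is the observation that these ideas replace all the machinery of [AJK]. Once the projection matrix is stored, a step costs $O(n)$, so we can afford $n/\varepsilon^2$ steps.

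Algorithm 2 borrows from [CKMST, EV] the ideas of raising the weights of violated coordinates and averaging only the well-behaved iterates. To my knowledge, the algorithm and the simultaneous bounds of Theorem 2 are new. It leaves a weight unchanged until its coordinate has accumulated a large total violation. As a result, at most $n^{2/3}$ weights ever change, and no inverse has to be maintained.

## 2. The running time: proof of Theorem 1

Delete redundant columns of $C$, setting their variables to zero. Compute and store

$$P=C(C^\top C)^{-1}C^\top ,$$

the orthogonal projection onto the column space $V$ of $C$. This takes time $O(n^\omega)$.

Call a vector of the form $u=Cx-b$ a *residual*. It suffices to find a residual of small ℓ∞-norm, since we can recover $x=(C^\top C)^{-1}C^\top(u+b)$ in time $O(n^2)$.

Let $u^*$ be a residual with $\|u^*\|_\infty=\mathrm{OPT}$, and let $u^\circ=Pb-b$ be the least-squares residual. Since $u^\circ\perp V$ and $u^\circ-u^*\in V$,

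$$\|u^\circ\|_2^2+\|u^\circ-u^*\|_2^2=\|u^*\|_2^2\le n\,\mathrm{OPT}^2. \tag{1}$$

For positive weights $r\in\mathbb R^n$, write $\|h\|_r^2=\sum_i r_ih_i^2$. Let $P_r$ be the projection onto $V$ that is orthogonal for this norm. This section needs only the case $r=\mathbf 1$, where $P_r=P$.

**Lemma 3.** *Let $u$ be a residual, and suppose that each $v_i$ lies between $0$ and $u_i-u_i^*$. Then $u'=u-P_rv$ is a residual, and*

$$\|u'-u^*\|_r^2\le\|u-u^*\|_r^2-\|v\|_r^2 .$$

*Proof.* The vector $u'$ is a residual because $P_rv\in V$. Put $h=u-u^*\in V$. Then $u'-u^*=P_r(h-v)$, so $\|u'-u^*\|_r\le\|h-v\|_r$. The hypothesis gives $h_iv_i\ge v_i^2$, and hence $(h_i-v_i)^2\le h_i^2-v_i^2$. Multiply by $r_i$ and sum. ∎

> **Algorithm 1.** Start from $u=u^\circ$. Repeat $T=\lceil n/\varepsilon^2\rceil$ times: choose $i$ maximizing $|u_i|$, and set
> $$u\leftarrow u-\frac{\varepsilon}{1+\varepsilon}\,u_i\,Pe_i .$$
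> Return the iterate of smallest ℓ∞-norm, including $u^\circ$.

*Proof of Theorem 1.* A step scans $u$ and subtracts a multiple of one stored column of $P$. It therefore costs $O(n)$, and the total time is $O(n^\omega+n^2/\varepsilon^2)$.

Suppose that every iterate has $\|u\|_\infty>(1+\varepsilon)\mathrm{OPT}$. A step subtracts $Pv$, where $v=\frac{\varepsilon}{1+\varepsilon}u_ie_i$. The number $u_i-v_i=u_i/(1+\varepsilon)$ has the sign of $u_i$, and its absolute value exceeds $\mathrm{OPT}\ge|u_i^*|$. Hence $v_i$ lies between $0$ and $u_i-u_i^*$.

By Lemma 3, each step lowers $\|u-u^*\|_2^2$ by at least $v_i^2>\varepsilon^2\,\mathrm{OPT}^2$. By (1), this quantity is initially at most $n\,\mathrm{OPT}^2$. After $T$ steps it is negative, a contradiction. ∎

## 3. The iteration count: proof of Theorem 2

To use fewer iterations, we shrink all large coordinates at once. We first solve a decision problem with threshold 1. Put

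$$K=\lceil 18\,n^{1/3}/\varepsilon^2\rceil,\qquad \eta=\varepsilon^2/36 .$$

> **Algorithm 2.** Start from $u=u^\circ$, weights $r=\mathbf 1$ and counters $a=0$. For $k=1,\dots,K$:
>
> 1. Let $S=\{i:|u_i|>1+\varepsilon\}$. Set $v_i=u_i-\operatorname{sign}(u_i)$ for $i\in S$, and $v_i=0$ otherwise.
> 2. For each $i\in S$: add $|v_i|$ to $a_i$, and if now $a_i>\varepsilon K$, multiply $r_i$ by $(1+\eta)^2$.
> 3. Record $u^k=u$, $v^k=v$ and $E_k=\|v\|_r^2$. If $E_1+\dots+E_k>2n$, stop and report "OPT > 1".
> 4. Set $u\leftarrow u-P_rv$.
>
> Call $k$ *good* if $E_k\le4n/K$. Return the average of $u^k$ over the good $k$.

Step 4 is one weighted least-squares fit: $P_rv=Cx$, where $x$ minimizes $\|Cx-v\|_r$.

**Proposition 4.** *Algorithm 2 either correctly reports that $\mathrm{OPT}>1$, or returns a residual of ℓ∞-norm at most $1+5\varepsilon$. Given $P$, it runs in time $O(n^2/\varepsilon^2)$.*

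*Proof.* **A report is correct.** Suppose that $\mathrm{OPT}\le1$, and track $\Phi=\|u-u^*\|_r^2$. By (1), initially $\Phi\le n$.

For $i\in S$ we have $|u_i^*|\le1$ and $|v_i|>\varepsilon$. So $u_i-u_i^*$ has the sign of $v_i$, and

$$|v_i|\le|u_i-u_i^*|\le|v_i|+2\le3|v_i|/\varepsilon .$$

Step 2 changes only weights in $S$. It raises each by at most $2\eta$ times its new value, because $1-(1+\eta)^{-2}\le2\eta$. It therefore raises $\Phi$ by at most

$$2\eta\cdot\frac9{\varepsilon^2}\,E_k=\frac{E_k}2 .$$

By Lemma 3, the update in step 4 lowers $\Phi$ by at least $E_k$. The value of $\Phi$ that this update would produce is nonnegative, so $n-\frac12(E_1+\dots+E_k)\ge0$. Thus the algorithm never stops in step 3.

**A returned vector is accurate.** If the algorithm finishes, then $\sum_kE_k\le2n$, so at least $K/2$ iterations are good.

Fix a coordinate $i$. The iterations that end with $a_i\le\varepsilon K$ contribute at most $\varepsilon K$ to $\sum_k|v_i^k|$. Every later iteration with $v_i^k\ne0$ raises $r_i$. In the $j$-th such iteration, step 3 sees $r_i=(1+\eta)^{2j}$. If that iteration is good, then $r_i(v_i^k)^2\le4n/K$, that is,

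$$|v_i^k|\le(1+\eta)^{-j}\sqrt{4n/K}.$$

Since $\sum_{j\ge1}(1+\eta)^{-j}=1/\eta$, we obtain

$$\sum_{k\text{ good}}|v_i^k|\le\varepsilon K+\frac{72}{\varepsilon^2}\sqrt{\frac nK}\le2\varepsilon K .$$

The last inequality holds because $K^3\ge18^3n/\varepsilon^6\ge72^2n/\varepsilon^6$.

Always $|u_i^k|\le1+\varepsilon+|v_i^k|$. So coordinate $i$ of the average has absolute value at most $1+\varepsilon+2\varepsilon K/(K/2)=1+5\varepsilon$. An average of residuals is a residual.

**The running time.** Steps 1–3 and the final average cost $O(nK)$ in total. It remains to consider the iterations that reach step 4. Over these, $\sum_kE_k\le2n$.

All weights are at least 1, and all nonzero entries of $v$ exceed $\varepsilon$ in absolute value. Writing $S_k$ for the set $S$ in iteration $k$, we get $\varepsilon^2|S_k|\le\varepsilon\|v^k\|_1\le E_k$. In particular, $\|a\|_1\le2n/\varepsilon$ whenever step 4 is reached. Every index in $H=\{i:r_i>1\}$ has $a_i>\varepsilon K$. Therefore

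$$\sum_k|S_k|\le\frac{2n}{\varepsilon^2},\qquad |H|\le\frac{2n}{\varepsilon^2K}\le n^{2/3}. \tag{2}$$

We compute $P_rv$ directly from $P$ by Woodbury's formula, which we now verify. Let $R=\operatorname{diag}(r)$ and $D=\operatorname{diag}(r_i-1)_{i\in H}$. Let $z\in\mathbb R^n$ vanish outside $H$ and solve the positive definite system

$$(D^{-1}+P_{HH})\,z_H=(v-Pv)_H. \tag{3}$$

Put $y=P(v+z)\in V$. Equation (3) says that $z_H=D(v-y)_H$, that is, $z=(R-I)(v-y)$. Hence

$$R(v-y)=v+z-y=(I-P)(v+z)\perp V,$$

which means that $y=P_rv$.

Computing $Pv$ and $Pz$ uses $|S_k|+|H|$ stored columns of $P$. Solving (3) from scratch costs $O(|H|^\omega)$. Since $|H|\le n^{2/3}$ and $\omega\le5/2$, step 4 costs $O(n|S_k|+n^{5/3})$. By (2), the total is

$$O(n^2/\varepsilon^2+Kn^{5/3})=O(n^2/\varepsilon^2).\qquad∎$$

*Proof of Theorem 2.* Compute $P$ and $u^\circ$ once. If $u^\circ=0$, it is optimal. Otherwise we use the usual bisection. For $t>0$, run Algorithm 2 on $b/t$ and scale back. This either shows that $\mathrm{OPT}>t$ or gives a residual of ℓ∞-norm at most $(1+5\varepsilon)t$.

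Let $t_j=(1+\varepsilon)^j\|u^\circ\|_\infty/n$, and let $J$ be the least positive integer with $(1+\varepsilon)^J\ge n$. Maintain indices $p<q$ such that $t_p\le\mathrm{OPT}$ and we hold a residual of ℓ∞-norm at most $(1+5\varepsilon)t_q$. By (1), we may start with $p=0$, $q=J$ and the residual $u^\circ$.

Each run at $t_{\lfloor(p+q)/2\rfloor}$ lets us move $p$ or $q$ to the midpoint. After at most $\lceil\log_2J\rceil=O(L)$ runs, we have $q=p+1$. Our residual then has ℓ∞-norm at most

$$(1+5\varepsilon)(1+\varepsilon)\,\mathrm{OPT}\le(1+11\varepsilon)\,\mathrm{OPT}.$$

This takes $O(LK)$ iterations and time $O(n^\omega+Ln^2/\varepsilon^2)$. Replacing $\varepsilon$ by $\varepsilon/11$ completes the proof. ∎

## References

- **[AJK]** D. Adil, S. Jiang, R. Kyng. Acceleration meets inverse maintenance: faster ℓ∞-regression. arXiv:2409.20030.
- **[Ag]** S. Agmon. The relaxation method for linear inequalities. *Canad. J. Math.* 6 (1954).
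- **[BH]** J. Bunch, J. Hopcroft. Triangular factorization and inversion by fast matrix multiplication. *Math. Comp.* 28 (1974).
- **[CHW]** K. Clarkson, E. Hazan, D. Woodruff. Sublinear optimization for machine learning. *J. ACM* 59 (2012).
- **[CJST]** Y. Carmon, Y. Jin, A. Sidford, K. Tian. Variance reduction for matrix games. arXiv:1907.02056.
- **[CKMST]** P. Christiano, J. Kelner, A. Mądry, D. Spielman, S.-H. Teng. Electrical flows, Laplacian systems, and faster approximation of maximum flow in undirected graphs. STOC 2011.
- **[CLS]** M. Cohen, Y. T. Lee, Z. Song. Solving linear programs in the current matrix multiplication time. arXiv:1810.07896.
- **[CW]** D. Coppersmith, S. Winograd. Matrix multiplication via arithmetic progressions. *J. Symbolic Comput.* 9 (1990).
- **[EV]** A. Ene, A. Vladu. Improved convergence for ℓ∞ and ℓ₁ regression via iteratively reweighted least squares. arXiv:1902.06391.
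- **[IMH]** O. Ibarra, S. Moran, R. Hui. A generalization of the fast LUP matrix decomposition algorithm and applications. *J. Algorithms* 3 (1982).
- **[JSWZ]** S. Jiang, Z. Song, O. Weinstein, H. Zhang. Faster dynamic matrix inverse for faster LPs. arXiv:2004.07470.
- **[MS]** T. Motzkin, I. Schoenberg. The relaxation method for linear inequalities. *Canad. J. Math.* 6 (1954).
- **[Ne]** Yu. Nesterov. Unconstrained convex minimization in relative scale. *Math. Oper. Res.* 34 (2009).
- **[Ri]** P. Richtárik. Improved algorithms for convex minimization in relative scale. *SIAM J. Optim.* 21 (2011).
- **[So]** Z. Song. Solving linear programs in the matrix multiplication time. 2026, as cited in [SZ].
- **[SZ]** Z. Song, R. Zhang. A matrix Lee–Sidford barrier and faster semidefinite programming. arXiv:2611.30757.
- **[vdB]** J. van den Brand. A deterministic linear program solver in current matrix multiplication time. arXiv:1910.11957.
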